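# Anomalous exponents for electrical and frictionless flow in spatial scale-free networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the tail of the distribution of the conductance $G$ between two random nodes of a spatial scale-free network of unit resistors. For random networks with degree exponent $\lambda$, López et al. predicted $\mathbb P(G>g)\sim g^{-(g_G-1)}$ with $g_G=2\lambda-1$. For geometric inhomogeneous random graphs, which include hyperbolic random graphs, and for their lattice counterparts, we prove that
$$g_G=\min\{1+2(\lambda-1)\chi,\ \ 2\lambda-1+2(\lambda-2)\chi\},$$
where $\chi>1$ is an explicit function of the dimension, the range of the links and $\lambda$. The earlier law is the limit $\chi\to1$. On the first branch the tail comes from isolated large hubs. On the second it comes from smaller hubs that drain their current through a larger hub nearby. In hyperbolic networks the branches cross at $\lambda=(3+\sqrt5)/2$. We also obtain the finite-size form of the tail up to $g=N^{1-\epsilon}$, and the corresponding law for the number of link-independent paths, whose exponent can differ from the electrical one.

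*Keywords:* Complex networks; Transport; Conductance; Scaling; Large deviations

## 1. Introduction

How well a disordered medium conducts is decided by its narrowest passages. In a network, the simplest measure of transport is the conductance $G$ between two nodes $A$ and $B$ when every link is a unit resistor. Its frictionless counterpart is the number $G_{\rm MF}$ of link-independent paths from $A$ to $B$. Neither exceeds the smaller of the degrees $k_A$ and $k_B$.

A degree distribution $P(k)\sim k^{-\lambda}$ arises in two kinds of models. In the first, links are placed at random. For these networks López et al. [1,2] argued that the bulk is a "transport backbone" of negligible resistance, so that $G\approx ck_Ak_B/(k_A+k_B)$. They concluded, and checked numerically, that
$$F(g)\equiv\mathbb P(G>g)\sim g^{-(g_G-1)},\qquad g_G=2\lambda-1 .\tag{1}$$
The same exponent was found for $G_{\rm MF}$ [2,3]. On expanders this picture is rigorous up to constants, because a random-walk spectral gap $\Delta$ implies $G\ge\Delta\,k_Ak_B/(k_A+k_B)$ [4].

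In the second kind of model, nodes have positions and short links are favored. Examples are hyperbolic random graphs [5], geometric inhomogeneous random graphs [6] and scale-free percolation [7]. They reproduce the clustering of real networks and are used to map the Internet [8]. They have small separators [6], so the argument for Eq. (1) does not apply.

The closest earlier work is by Kiwi, Schepers and Sylvester [9], on threshold hyperbolic graphs with $2<\lambda<3$. Their commute-time estimates show that, under mild conditions, two hubs inserted into a typical network have resistance $k_A^{-\kappa}+k_B^{-\kappa}$ up to logarithms, where $\kappa=(\lambda-1)(3-\lambda)$. This describes hubs in typical surroundings. It does not determine the tail of $G$, which may be dominated by atypical surroundings.

Here we find the tail exponent, with matching upper and lower bounds, for a family of spatial networks in any dimension. It always exceeds $2\lambda-1$ and tends to this value as the geometry weakens. Part of the phase diagram is indeed governed by atypical surroundings. Our flows follow the multiscale tradition of [9–11]. The principle that a few hubs produce polynomial large deviations is known for other observables [12,13].

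Section 2 defines the networks and states the result. Section 3 proves the lower bound by constructing a backbone, and Section 4 proves the upper bound. Section 5 treats link-independent paths, and Section 6 summarizes.

## 2. Transport in spatial networks

Nodes lie on a $d$-dimensional torus of side $L$ and volume $N=L^d$. We use the maximum norm and write $\rho(x,y)=|x-y|^d$. Put $s=\lambda-1>1$. The nodes carry independent weights $w_x\ge1$ with $\mathbb P(w>r)=r^{-s}$. Given positions and weights, pairs are linked independently with probabilities satisfying
$$c\min(1,u_{xy})^\alpha\le p_{xy}\le C\min(1,u_{xy})^\alpha,\qquad u_{xy}=\frac{w_xw_y}{\rho(x,y)},\tag{2}$$
where $\alpha>1$. We also allow $\alpha=\infty$, meaning $p_{xy}\ge c$ for $u_{xy}\ge C$ and $p_{xy}=0$ for $u_{xy}\le c$. Throughout, $c$ and $C$ are positive constants independent of $g$ and $N$. The mean degree of $x$ is of order $w_x$.

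We consider two versions.

* **Lattice.** The nodes are the lattice sites, $L$ is a power of 2, and nearest-neighbor bonds are always present. Any $\lambda>2$ is allowed.
* **Continuum.** The nodes form a Poisson process of unit density, and $2<\lambda<3$. Here we allow any weight law with $\mathbb P(w>r)\le Cr^{-s}$ for all $r$ and $\mathbb P(w>r)\ge cr^{-s}$ for $1\le r\le cN$. With $d=1$ this includes the Poissonized hyperbolic random graph, by the mapping in [6].

Precisely, $F(g)$ is $N^{-2}$ times the expected number of ordered pairs of distinct nodes with $G>g$. Define
$$\beta=\min(\alpha,s),\qquad \zeta=\max\{2-\beta,\ 1-2/d\}.\tag{3}$$
We assume $\zeta>0$, which holds whenever $\lambda<3$, $\alpha<2$ or $d\ge3$. Note that $\zeta<1$. For $t\ge1$ let
$$\psi(t)=\frac{t-1}{\beta},\qquad\phi(t)=t-\psi(t),\qquad h(t)=\min\{s\phi(t),\ s+(s-1)\phi(t)\}.\tag{4}$$

**Theorem 1.** *Fix $\nu_0>1$ and write $N=g^\nu$. As $g\to\infty$, uniformly in $\nu\ge\nu_0$,*
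$$F(g)=g^{-I(\nu)+o(1)},\qquad I(\nu)=\min\big\{2h(\min(\nu,1/\zeta)),\ \ 2s+\nu-1,\ \ 2s+(s-1)\nu\big\}.\tag{5}$$

For large $\nu$, and in particular when $N\to\infty$ first, $I(\nu)=2h(1/\zeta)$. Thus the exponent that replaces Eq. (1) is
$$g_G=\min\{1+2(\lambda-1)\chi,\ \ 2\lambda-1+2(\lambda-2)\chi\},\tag{6}$$
where
$$\chi=\phi(1/\zeta)=1+\Big(1-\frac1\beta\Big)\Big(\frac1\zeta-1\Big).$$
Since $\chi>1$, we always have $g_G>2\lambda-1$. Equation (1) is recovered as $\alpha\to1$ or $d\to\infty$.

For hyperbolic networks with $\alpha\ge\lambda-1$, we have $\chi=1/\kappa$ and
$$g_G=\begin{cases}\dfrac{5-\lambda}{3-\lambda},&2<\lambda\le\dfrac{3+\sqrt5}2,\\[3mm] 2\lambda-1+\dfrac{2(\lambda-2)}{(\lambda-1)(3-\lambda)},&\dfrac{3+\sqrt5}2\le\lambda<3.\end{cases}\tag{7}$$
Inserting the typical resistance of [9] into the argument for Eq. (1) would suggest the first line for all $\lambda$. That is incorrect above $\lambda\approx2.618$.

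As an example, take a hyperbolic network with $\lambda=2.5$. Then $g_G=5$ rather than 4. The full law is $F=g^{-4+o(1)}$ for $g\le\sqrt N$, and $F=g^{-2+o(1)}/N$ for $\sqrt N\le g\le N^{1-\epsilon}$.

The nodes responsible for the tail change abruptly at the crossing.

**Corollary.** *For all sufficiently large $\nu$, conditionally on $G>g$, the ratio $\log w_A/\log g$ converges in probability to $\chi$ if $\chi<\lambda-1$, and to $1$ if $\chi>\lambda-1$.*

## 3. Transport backbone picture

We prove the lower bound in Eq. (5), first on the lattice. Fix a small $\epsilon>0$. The abbreviation "whp" means with probability tending to 1 as $g\to\infty$, uniformly in $N$ and in the sites concerned.

By Thomson's principle [14], $1/G\le\|\Theta\|^2$ for every unit flow $\Theta$ from $A$ to $B$, where $\|\Theta\|^2$ is the sum of the squared currents. Call a unit flow *efficient* if $\|\Theta\|^2\le g^{-1-\epsilon'}$ for some fixed $\epsilon'>0$. A concatenation of boundedly many efficient flows is efficient.

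Removing links lowers $G$. We may therefore take $p_{xy}=p_-(u_{xy})$, where $p_-$ is the assumed lower bound. It is nondecreasing, and equals a positive constant for $u\ge C_0$, where $C_0\ge1$. Put $K_0=2^dC_0$.

To gain independence, we couple the network to contain three independent *layers*. In each layer the weights satisfy $\mathbb P(w>r)=r^{-s}/3$ for $r\ge1$ and equal 1 otherwise, and links have probability $p_-/3$. The coupling exists by the union bound, applied first to weights and then to links. A weight conditioned to exceed $U$ is $U$ times an unconditioned weight. Hence the coupling survives such conditioning, and that site may be given weight $U$ in any layer.

### 3.1. The backbone

Divide the lattice into dyadic cubes $Q$. Let $|Q|$ be the number of sites, $\hat Q$ the parent cube, and $\mu_Q$ the uniform measure on $Q$. A *backbone* consists of probability measures $\pi_Q$ on $Q$ and flows $\theta_Q$ from $\pi_Q$ to $\pi_{\hat Q}$ that stay inside $\hat Q$.

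Given a signed measure $m$ on a cube $P$, set
$$\Theta[m]=\sum_{Q\subsetneq P}m(Q)\,\theta_Q .$$
Telescoping along the cubes containing each site shows that $\Theta[m]$ carries $m$ to $m(P)\pi_P$. A link is used by at most $2^d$ of the flows $\theta_Q$ of a given volume. So if $m$ is independent of these flows,
$$\big(\mathbb E\|\Theta[m]\|^2\big)^{1/2}\le C\sum_{v<|P|}\Big(e_v\sum_{|Q|=v}\mathbb E\,m(Q)^2\Big)^{1/2},\qquad e_v=\max_{|Q|=v}\mathbb E\|\theta_Q\|^2,\tag{8}$$
where $v$ runs over dyadic volumes.

We will take $m$ to be the empirical measure of $n$ uniform samples drawn without replacement. The hypergeometric variance formula then gives
$$\sum_{|Q|=v}\operatorname{Var}m(Q)\le 1/n.\tag{9}$$

**Lemma 1.** *Using lattice bonds and the first layer, there is a backbone with $e_v\le Cv^{-\zeta'}$ in each of these cases:*

* *(a) $\zeta'=1-2/d$;*
* *(b) $\zeta'=2-\alpha$, if $\alpha<2$;*
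* *(c) $\zeta'=2-s$, if $s<2$.*

*In particular there is a backbone with $\zeta'=\zeta$.*

*Proof.* In (a) and (b) take $\pi_Q=\mu_Q$. Since $\mu_{\hat Q}$ is the average of $\mu_{Q'}$ over the children of $\hat Q$, it suffices to carry $\mu_Q$ to $\mu_{Q'}$ for each sibling $Q'$. Write $V=|Q|$.

(a) Each site sends $1/V$ to its translate in $Q'$, using translates of one shortest lattice path. Each bond lies on at most $dV^{1/d}$ of these paths. Hence
$$\max|\theta_Q|\le CV^{1/d-1},\qquad \|\theta_Q\|^2\le CV^{2/d-1}.\tag{10}$$

(b) We proceed by induction on $V$. Each pair in $Q\times Q'$ is linked with probability at least $cV^{-\alpha}$. Thin these links so that they are independent with exactly this probability. Their number $n$ is binomial with mean $cV^{\zeta'}$. Given $n$, they form a uniform $n$-subset of $Q\times Q'$, independent of the links inside $Q$ and $Q'$.

If $n\ge1$, send $1/n$ along each link. Let $m$ and $m'$ be the empirical measures of their ends, and complete the flow with $\Theta[\mu_Q-m]$ in $Q$ and $\Theta[m'-\mu_{Q'}]$ in $Q'$. If $n=0$, use (a).

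We have $\mathbb E[1/n;\,n\ge1]\le2/\mathbb En$ and $\mathbb P(n=0)\le\exp(-cV^{\zeta'})$. Equations (8) and (9) therefore give
$$\sqrt{e_V}\le CV^{-\zeta'/2}\,\Sigma_V,\qquad \Sigma_V=1+\sum_{v<V}\sqrt{e_v}.$$
From one level to the next, $\Sigma_V$ grows by a factor at most $1+CV^{-\zeta'/2}$. The product of these factors converges, so $\Sigma_V$ is bounded.

(c) Let $S_Q$ be the sites of $Q$ with layer weight above $K_0|Q|^{1/2}$. Let $\pi_Q$ be uniform on $S_Q$, or on $Q$ if $S_Q$ is empty. Put $n=V^{1-s/2}$. Given the weights, pairs in $S_Q\cup S_{\hat Q}$ are linked independently with constant probability.

Call $Q$ *regular* if $|S_Q|$ and $|S_{\hat Q}|$ lie in $[cn,Cn]$ and any two sites of $S_Q\cup S_{\hat Q}$ have at least $cn$ common neighbors in $S_{\hat Q}$. By Chernoff's bound this fails with probability at most $Cn^2e^{-cn}$.

If $Q$ is regular, send equal amounts between all pairs in $S_Q\times S_{\hat Q}$, split equally over these two-step paths. Each of the $O(n^2)$ links then carries $O(n^{-2})$, so the energy is $O(n^{-2})=O(V^{s-2})$. Otherwise use shortest lattice paths in $\hat Q$, at energy at most $CV^{1/d}$. ∎

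### 3.2. Joining two hubs

Put $T=\min(\nu,1/\zeta)$ and $U=g^{\phi(T)+\epsilon}$. When $s<2$, put $K=3/(2-s)$. We then call a flow *local* if, outside the regions $\rho\le Cg^K$ around its two terminals, it uses no lattice bond and visits only sites of weight at least 2.

**Lemma 2.** *Condition on $w_x,w_y>U$, and possibly on lower bounds for other weights. Then whp there is an efficient flow from $x$ to $y$. If $s<2$, it can be chosen local.*

*Proof.* Let $V$ be the least dyadic volume not below $g^{1/\zeta+\epsilon}$, or $V=N$ if there is none. Then $g^{1+\epsilon}\le V\le Cg^{T+\epsilon}$. Let $Q_x\ni x$ and $Q_y\ni y$ be the cubes of volume $V$.

In the second layer, the sites of $Q_x$ are linked to $x$ independently, each with probability at least $q=c\min(1,U/V)^\beta$. For $\alpha\le s$ this follows from Eq. (2). For $\alpha>s$ it follows by requiring the site to have weight above $\max(1,C_0V/U)$. Thin to probability exactly $q$, and count $x$ itself with probability $q$.

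Since $\beta\phi(T)=(\beta-1)T+1$, we have $qV\ge cg^{1+\epsilon}$. Hence whp we can select from these sites a uniformly distributed subset of $Q_x$ of size $n=\lceil g^{1+\epsilon/2}\rceil$. Let $m_x$ be its empirical measure. Obtain $m_y$ in the same way from the third layer.

Send current from $x$ directly to $m_x$, then by $\Theta[m_x-m_y]$ on the whole torus, then directly to $y$. The first and last stages have energy at most $1/n$. For the middle stage write
$$m_x-m_y=\bar m+\tilde m,\qquad \bar m=\mu_{Q_x}-\mu_{Q_y}.$$
By Eqs. (8) and (9), $\mathbb E\|\Theta[\tilde m]\|^2\le C/n$.

If $V=N$, then $\bar m=0$. Otherwise $\sum_{|Q|=v}\bar m(Q)^2\le2\min(1,v/V)$. Since $0<\zeta<1$, Eq. (8) gives
$$\mathbb E\|\Theta[\bar m]\|^2\le CV^{-\zeta}\le Cg^{-1-\zeta\epsilon}.$$
Markov's inequality shows that the flow is efficient whp.

Now let $s<2$. If $N\le2^dg^K$, locality is automatic. Otherwise let $P_x\supseteq Q_x$ and $P_y\supseteq Q_y$ be the cubes of least volume $V_1\ge g^K$. Keep only the terms of $\Theta[m_x-m_y]$ with $|Q|<V_1$. The estimates above still hold, and it remains to join $\pi_{P_x}$ to $\pi_{P_y}$.

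If the backbone in use is (a) or (b), first apply $\Theta[\mu_{P_x}]$, built from backbone (c), inside $P_x$. Then follow the flows (c) of all cubes containing $P_x$. Do the reverse for $y$. By Eq. (8) and Lemma 1(c), these additions have mean energy $O(V_1^{s-2})=O(g^{-3})$. The probabilities of irregularity are summable, so whp all cubes containing $P_x$ or $P_y$ that are used are regular. The flow is then local. ∎

### 3.3. Four ways to obtain a large conductance

We need one more flow. Suppose that
$$w_x>g^{1+\epsilon},\qquad w_y>g^\epsilon\max\{g,\rho(x,y)\}.\tag{11}$$
Every other site $z$ with $\rho(x,z)\le g^{1+\epsilon/2}$ then has $u_{xz},u_{yz}\ge C_0$. So whp $x$ and $y$ have at least $cg^{1+\epsilon/2}$ common neighbors among these sites. Dividing the current equally among them gives an efficient flow.

Each of the following configurations therefore has an efficient flow from $A$ to $B$ whp. Probabilities are given up to factors $g^{O(\epsilon)}$.

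1. **Two large hubs.** Both $w_A$ and $w_B$ exceed $U$. Use Lemma 2. The probability is $g^{-2s\phi(T)}$.
2. **Two assisted hubs.** Both weights exceed $g^{1+\epsilon}$, and each of $A,B$ has a helper of weight above $U$ within $\rho\le g^{\phi(T)}$. Use Eq. (11), Lemma 2, and Eq. (11) again. The probability is $g^{-2s-2(s-1)\phi(T)}$.
3. **Two nearby hubs.** Both weights exceed $g^{1+\epsilon}$, and $\rho(A,B)\le g$. Use Eq. (11). The probability is $g^{1-2s}/N$.
4. **A shared helper.** Both weights exceed $g^{1+\epsilon}$, and a third site has weight above $g^\epsilon N$. Use Eq. (11) twice. The probability is $g^{-2s}N^{1-s}$.

In case 2, take the helpers from two disjoint sets of order $g^{\phi(T)}$ sites. Given specified helpers, the expected number of further helpers in these sets tends to zero. So whp the helpers are unique, and probabilities may be added over their positions. The same applies in case 4.

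Letting $\epsilon\to0$ proves $F(g)\ge g^{-I(\nu)-o(1)}$ on the lattice. For $s<2$, all four flows are local.

### 3.4. From the lattice to the continuum

Let $s<2$. Divide the torus into cells of volume $v_0$ of order $g^\epsilon$, forming a lattice of $N'=N/v_0$ sites whose side is a power of 2. Represent cell $z$ by a node of largest weight $U_z$, with $U_z=0$ if the cell is empty.

We have $\mathbb P(U_z>r)=1-e^{-v_0\mathbb P(w>r)}$. Realize $U_z$ as a nonincreasing function of a uniform variable $\xi_z$, and give the lattice site $z$ the weight $w_z=\xi_z^{-1/s}$. Call the cell *good* if
$$U_z>K_0\sqrt{v_0}\,\min(w_z,C_0N').$$
The right side is below $cN$. Hence the cell is good whenever $\xi_z<1-e^{-\Lambda\xi_z}$, where $\Lambda=cv_0^{1-s/2}\to\infty$. This holds for all $\xi_z<1-e^{-\Lambda/2}$. So a cell is bad with probability at most $e^{-\Lambda/2}$, and never when $w_z\ge2$.

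Between representatives, $\rho$ is at most $2^dv_0$ times its lattice value. Truncating lattice weights at $C_0N'$ does not change $p_-$. We can therefore couple the models so that every random lattice link between good cells is a link between their representatives.

Next consider a lattice bond between good cells $z$ and $z'$. Cell $z$ contains a Poisson number of nodes of weight above $K_0\sqrt{v_0}$, with mean at least $\Lambda$. Each, apart from the representative, is linked to both representatives with probability at least $c$. Thus the bond can be replaced by a two-step path, except with probability $Ce^{-c\Lambda}$. Each link is used in boundedly many replacements.

It follows that a local efficient flow transfers to the continuum, except with probability $Cg^Ke^{-c\Lambda}$. This is smaller than any power of $g$. Since $I$ is nondecreasing and bounded, counting pairs of representatives gives
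$$F(g)\ge v_0^{-2}g^{-I(\nu)-O(\epsilon)}.$$
This completes the lower bound.

## 4. Bottlenecks and the hubs that bridge them

We now show that no other configuration does better, treating both models together. We use only $\mathbb P(w>r)\le Cr^{-s}$ and $p_{xy}\le C\min(1,u_{xy})^\beta$.

The second bound remains true if $\beta$ is lowered, and $I(\nu)$ is continuous in $\beta$, uniformly in $\nu$. We may thus assume $1<\beta<s$ and $\beta\ne1+2/d$. Then $\mathbb Ew^\beta<\infty$, and averaging over $w_y$ gives
$$\mathbb E[p_{xy}\mid w_x]\le C\min\{1,w_x/\rho(x,y)\}^\beta.\tag{12}$$

Fix the positions of $A$ and $B$. In the continuum they are two added nodes, by the Mecke formula. Let $\sigma$ be counting measure on the lattice. In the continuum, let it be Lebesgue measure plus unit masses at $A$ and $B$. Two facts will be used:

* A ball $\rho\le V$ with $V\ge1$ has $\sigma$-measure at most $CV$.
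* The expectation of a nonnegative sum over tuples of distinct nodes is at most its integral against copies of $\sigma$, with independent weights.

In this section put
$$M=g^{1-\epsilon},\qquad T_0=\frac{1-\epsilon}{\zeta},\qquad\delta=\max\{1,\log_M\rho(A,B)\},\qquad T=\min(\delta,T_0).$$

### 4.1. Trial potentials

A *scale* is a volume $V=R^d$ such that $R$ is a power of 2, $M\le V\le M^{T_0}$ and $2R\le|A-B|$. Its trial potential $f$ equals 1 for $|x-A|\le R$, equals 0 for $|x-A|\ge2R$, and is linear in $|x-A|$ between.

By Dirichlet's principle [14], $G$ is at most the sum over links of $D(x,y)=(f(x)-f(y))^2$. Define
$$H(x,w)=\int D(x,y)\min\{1,w/\rho(x,y)\}^\beta\,\sigma(dy),$$
and call a node *heavy* at this scale if $H(x,w_x)>M$.

The function $D$ vanishes unless one end is within $2R$ of $A$, and $D\le\min(1,|x-y|/R)^2$. Summing over dyadic distances gives
$$\int\mathbb EH(x,w)\,\sigma(dx)\le CV\big(R^{-2}+R^{d(1-\beta)}\big)\le CV^\zeta\le CM^{1-\epsilon}.\tag{13}$$

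**Lemma 3.** *For each integer $j\ge1$, outside an event of probability $O(g^{-\epsilon j/2})$, the event $G>g$ implies that:*

* *$w_A\ge M$;*
* *every scale has a heavy node;*
* *fewer than $j$ nodes are heavy at some scale.*

*Proof.* We use high moments, as in [15]. Fix a scale, and let $X$ be the sum of $D$ over links with no heavy end. Expand $\mathbb EX^j$ over $j$-tuples of links, and group the terms by the finitely many ways in which their ends can coincide.

For each pattern keep a spanning forest, and bound the factors of the other links by 1. Integrate out the leaves one at a time. A leaf attached to a non-heavy node contributes at most $CM$, by Eq. (12). The last link of each tree contributes at most $CM$, by Eq. (13). Hence $\mathbb EX^j\le C_jM^j$ and $\mathbb P(X>g)\le C_jg^{-\epsilon j}$. There are $O(\log g)$ scales, and at a scale without heavy nodes $G\le X$. This proves the second claim.

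By Eq. (12), $A$ has mean degree at most $Cw_A$. The same expansion gives $\mathbb E[k_A^j;\,w_A<M]\le C_jM^j$. As $G\le k_A$, the first claim follows.

Finally, apply Markov's inequality to Eq. (13) and sum the geometric series over scales. The $\sigma$-integral of the probability of being heavy at some scale is at most $CM^{-\epsilon}$. So the expected number of $j$-tuples of distinct heavy nodes is at most $(CM^{-\epsilon})^j$. ∎

Choose $j$ so large that the exceptional probability is below $g^{-2h(1/\zeta)-1}$. We also apply the lemma with $A$ and $B$ exchanged.

### 4.2. Chains of hubs

For a node $x$ write $a_x=\log_Mw_x$ and $b_x=\log_M\rho(x,A)$. Say that $x$ *serves* $t\in[1,T]$ for $A$ if
$$a_x+\eta\ge\max(t,b_x)-\psi(t),\tag{14}$$
where $\eta=C_j/\log M\to0$. The values served by a node form a closed interval.

Suppose $x$ lies outside the shell $R/2<|x-A|<4R$. If it is nearer to $A$, only links of length at least $R/2$ contribute to $H$. If it is farther, only links into the ball of radius $2R$ contribute. In both cases
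$$H(x,w)\le CV\big(w/\max\{V,\rho(x,A)\}\big)^\beta .$$
So a heavy node outside the shell serves $t=\log_MV$.

A node lies in at most three shells. On the event of Lemma 3, all but $3j$ scales are therefore served by heavy nodes. Also $A$ serves $t=1$. The right side of Eq. (14) is 1-Lipschitz in $t$. After increasing $C_j$, the intervals of $A$ and of the heavy nodes thus cover $[1,T]$.

Start from $A$. At the right end of the current interval, pass to an interval that contains this point and extends further. This yields a *chain* of distinct nodes $x_0=A,x_1,\dots,x_{\ell-1}$, with $\ell\le j$, and numbers $1\le t_1\le\dots\le t_\ell=T$ such that
$$A\text{ serves }t_1,\qquad x_i\text{ serves }t_i\text{ and }t_{i+1}\quad(i\ge1).$$
Increasing $C_j$ again, we round the $t_i$ to a grid of $O(\log g)$ points. A union bound over all their values loses only a factor $g^{o(1)}$.

Say that a requirement *costs* $J$ if the expected number of ways of meeting it is at most $M^{-J+o(1)}$. Costs add for distinct nodes. The requirement on $A$ costs $s\phi(t_1)$.

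For $Y,Z\ge1$, the expected number of nodes with $w_x\ge Z$ and $\rho(x,A)\le Yw_x$ is at most
$$CY\,\mathbb E[w;\,w\ge Z]\le CYZ^{1-s}.\tag{15}$$
Serving $t$ and $t'\ge t$ requires $a_x\ge\phi(t')-\eta$ and $b_x\le a_x+\psi(t)+\eta$. It therefore costs
$$\gamma(t,t')=(s-1)\phi(t')-\psi(t).$$

This cost satisfies $\gamma(t,t')+\gamma(t',t'')=\gamma(t,t'')+\gamma(t',t')$. Moreover, for $t\le1/\zeta$,
$$\gamma(t,t)\ge(\beta-1)\phi(t)-\psi(t)=1-(2-\beta)t\ge0.\tag{16}$$
Hence several helpers are never cheaper than one.

An initial segment of the chain that reaches $t$ thus costs $s\phi(t)$ if it consists of $A$ alone. Otherwise it costs at least $s\phi(t_1)+\gamma(t_1,t)$. This expression is affine in $t_1\in[1,t]$. It equals $s+(s-1)\phi(t)$ at $t_1=1$, and is at least $s\phi(t)$ at $t_1=t$. In every case, **reaching $t$ costs at least $h(t)$.**

### 4.3. Combining the two ends

If $\delta=1$, the conditions $w_A,w_B\ge M$ cost $2s$. Let $\delta>1$, and compare the chains of $A$ and $B$. We use that $h$ is concave, $h(1)=s$ and $\delta-\psi(T)\ge\phi(T)$.

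*(i) The chains are disjoint.* The cost is at least $2h(T)$.

*(ii) The chain of $A$ contains $B$, or vice versa.* Let the segment before $B$ reach $t$. Since $B$ serves $t$, we have $a_B\ge\delta-\psi(t)-\eta$. The cost is at least
$$h(t)+s(\delta-\psi(t)).$$
This is concave in $t$. It equals $s+s\delta$ at $t=1$ and is at least $2h(T)$ at $t=T$.

*(iii) The chains share only other nodes.* Let $z$ be the first node of the chain of $A$ that belongs to the chain of $B$. The segments preceding $z$ are disjoint. Let them reach $t$ and $t'$, where by symmetry $t\le t'$.

One of the distances from $z$ to $A$ and $B$ is at least $|A-B|/2$. So Eq. (14) gives $a_z\ge\delta-\psi(t')-o(1)$, as well as $b_z\le a_z+\psi(t)+\eta$. By Eq. (15), the total cost is at least
$$h(t)+h(t')+(s-1)(\delta-\psi(t'))-\psi(t).$$
This is concave on the triangle $1\le t\le t'\le T$, so we check the corners:

* At $(1,1)$ it equals $2s+(s-1)\delta$.
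* At $(1,T)$ it is at least $h(T)+s+(s-1)\phi(T)\ge2h(T)$.
* At $(T,T)$ it is at least $2h(T)+\gamma(T,T)\ge2h(T)$.

Given the positions of $A$ and $B$, we conclude that $\mathbb P(G>g)\le M^{-J(\delta)+o(1)}$, where
$$J(\delta)=\min\{2h(\min(\delta,T_0)),\ \ 2s+(s-1)\delta,\ \ s+s\delta\}.$$

It remains to average over positions. We have $\mathbb P(\rho(A,B)\le V)\le CV/N$. Since $J$ is eventually constant, only $O(\log g)$ dyadic classes of distance need be distinguished. With $\nu'=\log_MN\ge\nu$, the exponent is therefore at least the minimum of $\nu'-\delta+J(\delta)$ over $1\le\delta\le\nu'$.

This function is concave, so its minimum is $\min\{2s+\nu'-1,\ J(\nu')\}$. The term $s+s\nu'$ can be dropped, since it is at least $2s+\nu'-1$. Letting $\epsilon\to0$ proves Theorem 1. ∎

*Proof of the Corollary.* For $\delta$ above a large constant, the costs in (ii) and (iii) exceed $2h(1/\zeta)+1$. For large $\nu$, smaller values of $\delta$ have negligible probability. Only case (i) with $T=T_0$ remains, and there the chain of $B$ costs at least $h(T)$.

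If $a_A\ge\phi(T)$, the chain of $A$ costs at least $sa_A$. Otherwise $\phi(t_1)=a_A+o(1)$. The cost is then at least the linear interpolation between $s+(s-1)\phi(T)$ at $a_A=1$ and $s\phi(T)$ at $a_A=\phi(T)$.

As $\epsilon\to0$ and $\beta$ returns to its original value, this bound converges to a piecewise linear function with minimum $h(1/\zeta)$. The minimizer is unique: it is $\chi$ if $\chi<s$, and 1 if $\chi>s$. Values of $a_A$ bounded away from it thus have polynomially smaller probability than $F(g)$. ∎

## 5. Number of link-independent paths

In frictionless transport a lattice cube is limited by its surface area rather than by its electrical capacity. This changes one term in Eq. (3).

**Theorem 2.** *Theorem 1 holds for $G_{\rm MF}$ with $\zeta$ replaced by*
$$\zeta_{\rm MF}=\max\{2-\beta,\ 1-1/d\},$$
*provided that $\zeta_{\rm MF}>0$.*

*Proof.* For the upper bound, $f$ falls from 1 to 0 along every path from $A$ to $B$. So $G_{\rm MF}$ is at most the sum over links of $|f(x)-f(y)|$. Use this quantity as $D(x,y)$ in Section 4, and assume $\beta\ne1+1/d$. In Eq. (13), $R^{-2}$ becomes $R^{-1}$, which gives $\zeta_{\rm MF}$. The rest is unchanged.

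For the lower bound, the indicator of one side of a minimum cut is a trial potential, so $G_{\rm MF}\ge G$. If $\zeta_{\rm MF}=2-\beta$, then $\zeta=\zeta_{\rm MF}$ and Theorem 1 suffices.

Otherwise $\zeta_{\rm MF}=1-1/d\ge1/2$. By the max-flow min-cut theorem, $G_{\rm MF}\ge1/\max|\Theta|$ for any unit flow. We repeat Section 3 with $\zeta_{\rm MF}$ and backbone (a), now calling a flow efficient if $\max|\Theta|\le g^{-1-\epsilon'}$.

In Lemma 2, Eq. (10) gives
$$\max|\Theta[\bar m]|\le C\sum_vv^{-\zeta_{\rm MF}}\min(1,v/V)\le CV^{-\zeta_{\rm MF}},$$
and again $\bar m=0$ if $V=N$.

The fluctuation $\tilde m(Q)$ vanishes unless $Q$ is one of the $O(V)$ proper subcubes of $Q_x$ or $Q_y$. Bernstein's inequality also holds for sampling without replacement [16]. Since $n\le V$, it shows that whp, for all these cubes,
$$n|\tilde m(Q)|\le C\Big(\log g+\sqrt{n|Q|\log g/V}\Big)\le C|Q|^{1/2}\log g .$$
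As $\zeta_{\rm MF}\ge1/2$, summing Eq. (10) over the $O(\log g)$ levels gives $\max|\Theta[\tilde m]|\le C(\log g)^2/n$. The flow is therefore efficient.

The additions made for locality have $\max|\Theta|\le\|\Theta\|\le g^{-5/4}$ whp. The direct flows to $m_x$ and $m_y$, and the flows through common neighbors, are efficient by inspection. The transfer to the continuum changes $\max|\Theta|$ by a bounded factor. ∎

The electrical and frictionless exponents coincide exactly when $\beta\le1+1/d$. This includes all hyperbolic networks with $2<\lambda<3$. Otherwise the frictionless tail is strictly heavier. For $d=3$, $\alpha=\infty$ and $\lambda=2.5$, the exponent is $5$ for electrical transport and $9/2$ for frictionless transport, whereas Eq. (1) gives $4$ for both.

For the Internet, Ref. [2] reports a cumulative slope of about 2.3 for $G_{\rm MF}$ and infers $\lambda\approx2.15\pm0.05$. Equation (7) gives the slope $2/(3-\lambda)$, and hence $\lambda\approx2.13$. That measurement is compatible with both laws, because they merge as $\lambda\to2$.

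## 6. Summary

We have proved the tail law for electrical and frictionless conductance in spatial scale-free networks, including its dependence on system size. The exponent $2\lambda-1$ is the weak-geometry limit of Eq. (6).

With geometry, a current $g$ must be spread over a volume $g^{1/\zeta}$ before the backbone can carry it. A terminal can do this itself if its weight is $g^\chi$. Alternatively, a terminal of weight $g$ can pass the current to a neighboring hub of weight $g^\chi$. The more probable option sets the exponent, and longer chains of hubs never improve it.

The results concern cumulative distributions averaged over realizations, with no imposed structural cutoff on the weights, and they hold up to factors $g^{o(1)}$. They leave open the prefactors, the low-dimensional regime $\zeta\le0$, and continuum networks with $\lambda\ge3$, where percolation of the bulk becomes an issue.
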